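# Conjugacy of Cartan subalgebras in arbitrary operator ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltiţă, Patnaik and Weiss proved that every proper operator ideal $\mathcal I$ has uncountably many conjugacy classes of Cartan subalgebras under the unitaries in $1+\mathcal I$. We determine the conjugacy relation for every proper ideal. Two Cartan subalgebras are conjugate if and only if their weak closures agree modulo $\mathcal I$. An explicit numerical sequence also decides conjugacy, and so does one random projection. One conjugating unitary is optimal for all ideals at once. We also show that the classes are never classifiable by countable structures. The main tool is a Johnson–Parrott theorem for atomic masas and arbitrary ideals.

## 1. Introduction

Let $H$ be a separable infinite-dimensional complex Hilbert space. A two-sided ideal $\mathcal I$ of $B(H)$ is *proper* if $0\ne\mathcal I\ne B(H)$. It then lies between the finite-rank operators $\mathcal F$ and the compact operators $\mathcal K$. Put $U_{\mathcal I}=U(H)\cap(1+\mathcal I)$.

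A *Cartan subalgebra* of $\mathcal I$ is a maximal abelian self-adjoint subalgebra of $\mathcal I$. By [BPW, Proposition 4.3], these are exactly the algebras $\mathcal A\cap\mathcal I$, where $\mathcal A$ is an *atomic masa*, that is, the diagonal algebra of an orthonormal basis. Since $\mathcal A$ is the weak closure of $\mathcal A\cap\mathcal I$, a unitary conjugates two Cartan subalgebras exactly when it conjugates their masas.

### Previous results

The main theorem of [BPW] gives a continuum of $U_{\mathcal I}$-conjugacy classes for every proper $\mathcal I$. Such a family exists even inside one $U_{\mathcal J}$-class when $\mathcal I\subsetneq\mathcal J$. Problem 6.1 of that paper asks for a simple parametrization of the classes.

Later work studied diagonalization by unitaries in $U_{\mathcal I}$.

- Loreaux [L] proved that a normal operator with *finite spectrum* is $U_{\mathcal I}$-diagonalizable if and only if each of its spectral projections equals a diagonal projection modulo $\mathcal I$.
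- Chiumiento and Massey [CM] treated infinitely many eigenprojections $P_n$. It suffices that there be diagonal projections $E_n$ with $\sum(1-E_n)P_n\in\mathcal I$ and $\sum E_n(1-P_n)\in\mathcal I$. This is also necessary when $\mathcal I$ is *arithmetic mean closed*, and they show that this hypothesis cannot be dropped. It excludes, for example, the Schatten ideals $\mathcal S_p$ with $p<1$.

Johnson and Parrott [JP] proved that an operator commuting modulo $\mathcal K$ with an abelian von Neumann algebra $\mathcal A$ lies in $\mathcal A'+\mathcal K$. Plastiras [P] classified these algebras when $\mathcal A$ is generated by finite-rank atoms. We claim no novelty for the case $\mathcal I=\mathcal K$ of (a)⇔(b) below. Analogues of the Johnson–Parrott theorem are known for $\mathcal S_p$ with $p\ge1$ [Ho], for further normed ideals [HS], for $\mathcal S_p$ with $p<1$ [GHXZ], and, for masas, for $\mathcal F$ [MPR].

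Smythe [S] proved that equality of operators modulo $\mathcal F$, $\mathcal K$ or $\mathcal S_p$ ($p\geq 1$) is not classifiable by countable structures.

### New results

For $k\in\mathbb N=\{0,1,\dots\}$ let
$$a_k(X)=\inf\{\|X-F\|:\operatorname{rank}F\le k\}.$$
For a bounded sequence $x$, write $x\in\mathcal I$ if $\operatorname{diag}(x)\in\mathcal I$.

An *atomic abelian algebra* $\mathcal A$ is the von Neumann algebra generated by orthogonal projections $(P_n)_{n\in\mathbb N}$ with sum $1$; zero projections are allowed. It has *bounded multiplicity* if $\sup_n\operatorname{rank}P_n<\infty$. Its projections are $P_S=\sum_{n\in S}P_n$, for $S\subseteq\mathbb N$. Probabilistic statements about $S$ refer to fair coin tossing. For an atomic masa $\mathcal D$ define
$$\delta_k=\delta_k(\mathcal A,\mathcal D)=\sup_{S\subseteq\mathbb N}\ \inf\{a_k(P_S-Q):Q\in\mathcal D\text{ a projection}\}.$$
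Throughout, $C$ denotes an absolute positive integer, which may change from one statement to the next.

**Theorem 1 (classification).** *Let $\mathcal A,\mathcal D$ be atomic masas.*

1. *Every unitary $U$ with $U\mathcal AU^*=\mathcal D$ satisfies $\delta_{2k}\le a_k(U-1)$ for all $k$. Some such $U$ satisfies*
$$a_{Ck}(U-1)\le C\delta_k\qquad(k\ge0).$$
2. *For almost every $S$, the following are equivalent for all proper ideals $\mathcal I$ simultaneously:*
   - *(a) $\mathcal A\cap\mathcal I$ and $\mathcal D\cap\mathcal I$ are $U_{\mathcal I}$-conjugate;*
   - *(b) $\mathcal A+\mathcal I=\mathcal D+\mathcal I$;*
   - *(c) $\delta\in\mathcal I$;*
   - *(d) $P_S\in\mathcal D+\mathcal I$.*

Thus the image of $\mathcal A$ in $B(H)/\mathcal I$ is a complete invariant. It also follows that masas which are conjugate under each group in a family $(U_{\mathcal I_\alpha})$ are conjugate under the intersection of the family.

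The next theorem strengthens the uncountability theorems of [BPW] and limits the possible answers to their problem. An equivalence relation is *classifiable by countable structures* if there is a Borel assignment of countable structures such that two points are equivalent exactly when their structures are isomorphic. This includes classification by real numbers, countable groups or countable graphs.

**Theorem 2.** *Let $0\ne\mathcal I\subsetneq\mathcal J\subseteq B(H)$ be ideals and let $\mathcal D$ be an atomic masa. There is a strongly continuous map $x\mapsto W_x$ from $\mathbb R^{\mathbb N}$ to $U_{\mathcal J}$ such that $U_{\mathcal I}$-conjugacy of the Cartan subalgebras $W_x(\mathcal D\cap\mathcal I)W_x^*$ is not classifiable by countable structures.*

Theorem 1 follows from a result that allows multiplicities.

**Theorem 3.** *Let $\mathcal A$ be an atomic abelian algebra and $\mathcal D$ an atomic masa.*

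1. *Every unitary $U$ with $U\mathcal AU^*\subseteq\mathcal D$ satisfies $\delta_{2k}\le a_k(U-1)$ for all $k$. Some such $U$ satisfies $a_{Ck}(U-1)\le C\delta_k$ for all $k$.*
2. *If $\mathcal A$ has bounded multiplicity, then almost every $S$ has the following property: for every proper ideal $\mathcal I$, if $P_S\in\mathcal D+\mathcal I$ then $\delta\in\mathcal I$.*

So, for every proper ideal, a diagonalizable operator $A$ is $U_{\mathcal I}$-diagonalizable if and only if $\delta(W^*(A),\mathcal D)\in\mathcal I$. Unlike the criterion in [CM], this needs no arithmetic mean hypothesis. Part 2 extends Loreaux's criterion to diagonalizable operators with infinite spectrum and bounded multiplicities.

The analytic core is the following theorem.

**Theorem 4.** *Let $\mathcal A$ be an atomic abelian algebra, let $T\in B(H)$, and put $\sigma_k(T)=\sup_Sa_k([T,P_S])$.*

1. *There is $d\in\mathcal A'$ with $a_{Ck}(T-d)\le C\sigma_k(T)$ for all $k$.*
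2. *If $\mathcal A$ has bounded multiplicity, then for almost every $S$ we have $\sigma_{Ck}(T)\le Ca_k([T,P_S])$ for all large $k$.*

*In particular, the commutant of an atomic masa $\mathcal A$ modulo any proper ideal $\mathcal I$ is $\mathcal A+\mathcal I$.*

One cannot in general take $d$ to be the diagonal of $T$, since the diagonal of a rank-one operator can be any summable sequence. We find $d$ by a nonlinear minimization. An arbitrary ideal also has no uniform boundedness principle, and part 2 takes its place. Section 7 shows that bounded multiplicity cannot be omitted from Theorems 3 and 4.

## 2. Standard facts

We use the following properties of approximation numbers; see [GK]. We have $a_k(X)=a_k(X^*)=a_k(|X|)$, and $a_k$ is monotone on positive operators. Also
$$a_{k+l}(X+Y)\le a_k(X)+a_l(Y),\qquad a_{k+l}(XY)\le a_k(X)a_l(Y).$$
The number $a_k(X)$ is the supremum of $a_k(FXF)$ over finite-rank projections $F$. Hence $a_k$ is lower semicontinuous in the weak operator topology.

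If $X$ lies in a von Neumann algebra and $a_k(X)\le t$, then $X$ is the sum of an element of norm at most $t$ and an element of rank at most $k$, both in that algebra. The second summand is $X1_{(t,\infty)}(|X|)$.

For $m\ge1$, the Ky Fan norm $\|X\|_{(m)}=\sum_{j<m}a_j(X)$ satisfies
$$m\,a_m(X)\le\|X\|_{(m)}\le k\|X\|+m\,a_k(X),\qquad \|X\|_{(m)}\le\sqrt m\,\|X\|_{\rm HS}.\tag{1}$$
It dominates the sum of the absolute values of any $m$ diagonal entries of $X$.

For nonincreasing nonnegative sequences, write $x\lesssim y$ if $x_{Ck}\le Cy_k$ for all $k\geq0$, with $C$ absolute. This relation is transitive. By Calkin's description of ideals, $X\in\mathcal I$ if and only if $a(X)=(a_k(X))_k\in\mathcal I$, and $x\lesssim y\in\mathcal I$ implies $x\in\mathcal I$. For proper $\mathcal I$, the last implication needs the inequality only for large $k$.

## 3. Finite-dimensional estimates

In this section all operators act on a finite-dimensional Hilbert space. Let $G$ be a compact group of unitaries with commutant $N$, and let $\mathbb E$ denote the Haar average over $g\in G$.

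We first replace $T$ by a contraction with mean zero. The normalization is a matrix analogue of the conformal barycentre of Douady and Earle [DE].

**Lemma 5.** *For every $T=T^*$ there are $d=d^*\in N$ and a contraction $V$ such that:*

- *(i) $\mathbb E\,gVg^*=0$;*
- *(ii) $a_j([V,g])\le2a_j([T,g])$ for all $j$ and all $g\in G$;*
- *(iii) if $a_m(V)\le1/5$, then $a_{6m}(T-d)\le1$.*

*Proof.* For self-adjoint $d\in N$ and positive invertible $b\in N$, put
$$M=T-d+i(1+b),\qquad \Phi(d,b)=\log|\det M|^2-\log\det b.$$
Let $B=(1+b)^{-1/2}(T-d)(1+b)^{-1/2}$, which is self-adjoint. Then
$$M=(1+b)^{1/2}(B+i)(1+b)^{1/2}.\tag{2}$$
So $M$ is invertible and
$$\Phi(d,b)=\operatorname{tr}\log(1+B^2)+\operatorname{tr}\log\big((1+b)^2b^{-1}\big).$$
Both terms are traces of positive matrices. On a sublevel set, the second term bounds $b$ and $b^{-1}$. The first bounds $B$, and hence $d$. Thus $\Phi$ attains its minimum.

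Fix a minimizer and put $R=M^{-1}$. Differentiating in $d$ and in $b$, in a self-adjoint direction $h\in N$, gives
$$\operatorname{Re}\operatorname{tr}(Rh)=0,\qquad -2\operatorname{Im}\operatorname{tr}(Rh)=\operatorname{tr}(b^{-1}h).$$
Therefore $2i\operatorname{tr}(Rh)=\operatorname{tr}(b^{-1}h)$ for all $h\in N$. Averaging over $G$ is the trace-preserving conditional expectation onto $N$, so $2i\,\mathbb E\,gRg^*=b^{-1}$. Hence
$$V=1-2i\,b^{1/2}Rb^{1/2}$$
satisfies (i).

Put $Z=b^{-1/2}(T-d+i)b^{-1/2}$. Then $Z+i=b^{-1/2}Mb^{-1/2}$, so $V=(Z-i)(Z+i)^{-1}$. Since $\operatorname{Im}Z=b^{-1}\ge0$, the operator $V$ is a contraction.

By (2), $b^{1/2}R$ and $Rb^{1/2}$ are contractions. Thus (ii) follows from
$$[V,g]=2i\,b^{1/2}R\,[T,g]\,Rb^{1/2}.$$

Suppose that $a_m(V)\le1/5$. For all $\zeta$ in some subspace of codimension at most $m$,
$$\|(Z-i)\zeta\|\le\tfrac15\|(Z+i)\zeta\|\le\tfrac15\|(Z-i)\zeta\|+\tfrac25\|\zeta\|.$$
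Hence $a_m(Z-i)\le1/2$. Taking real and imaginary parts gives
$$a_{2m}\big(b^{-1/2}(T-d)b^{-1/2}\big)\le\tfrac12,\qquad a_{2m}(b^{-1}-1)\le\tfrac12.$$
By the second inequality, $b$ has at most $2m$ eigenvalues greater than $2$. So $a_{2m}(b^{1/2})\le\sqrt2$, and $a_{6m}(T-d)\le\sqrt2\cdot\frac12\cdot\sqrt2=1$. ∎

**Lemma 6.** *Let $T=T^*$, $k\ge0$ and $t>0$. Assume one of the following.*

- *(a) $a_k([T,g])\le t$ for all $g\in G$.*
- *(b) $G=\{\sum_n\pm P_n\}$, where the $P_n$ are orthogonal projections of rank at most $r$ with sum $1$. Moreover $k\ge1$, and $a_k([T,g])\le t$ with probability greater than $80r/k$.*

*Then some $d\in N$ satisfies $a_{240k}(T-d)\le20t$.*

*Proof.* Rescale so that $t=1/20$. Take $d,V$ from Lemma 5 and put $m=40k$. It suffices to show that $a_m(V)\le1/5$.

By (i), $V=\mathbb E\,[V,g]g^*$. If $k=0$, then (ii) gives $\|V\|\le1/10$. Now let $k\ge1$. We have
$$m\,a_m(V)\le\mathbb E\|[V,g]\|_{(m)}.\tag{3}$$
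Whenever $a_k([T,g])\le1/20$, (1) and (ii) give
$$\|[V,g]\|_{(m)}\le2k+m/10=3m/20.\tag{4}$$
This settles case (a).

In case (b), consider the seminorm $\psi(x)=\|[V,\sum_nx_nP_n]\|_{(m)}$ on real vectors $x$. By (1), its Euclidean Lipschitz constant is at most $L=2\sqrt{mr}$.

We recall the usual proof of the convex Poincaré inequality [BLM, Chapter 3]. Let $\omega$ be a uniform sign vector, and let $\omega^{(n)}$ be obtained by flipping its $n$th sign. A subgradient $v$ of $\psi$ at $\omega$ satisfies $\|v\|_2\le L$ and $\psi(\omega)-\psi(\omega^{(n)})\le2|v_n|$. The Efron–Stein inequality therefore gives
$$\operatorname{Var}\psi\le\tfrac12\,\mathbb E\sum_n\big(\psi(\omega)-\psi(\omega^{(n)})\big)_+^2\le2L^2=8mr.$$

If $a_m(V)>1/5$, then $\mathbb E\psi>m/5$ by (3). By Chebyshev's inequality, (4) then holds with probability at most $8mr/(m/20)^2=80r/k$. This contradicts (b). ∎

The element $d$ in Lemma 6 depends on $k$. A telescoping argument, of the kind used in real interpolation, removes this dependence.

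**Lemma 7.** *Let $(t_k)$ be a nonincreasing sequence of positive numbers tending to $0$, and let $L$ be a positive integer. Suppose that $d_k\in N$ and $a_{Lk}(T-d_k)\le t_k$ for every $k$. Then there is $d\in N$ with $a_{10Lk}(T-d)\le10t_k$ for every $k$.*

*Proof.* Put $k_0=0$. Let $k_{j+1}$ be the least integer $k\ge2k_j+1$ with $t_k\le t_{k_j}/2$. Inside $N$, write
$$d_{k_{j+1}}-d_{k_j}=y_j+z_j,\qquad\|y_j\|\le2t_{k_j},\qquad\operatorname{rank}z_j\le2Lk_{j+1}.$$
Set $d=d_0+\sum_jy_j$. Then
$$T-d=(T-d_{k_j})+\sum_{l<j}z_l-\sum_{l\ge j}y_l.$$
The first sum has rank at most $4Lk_j$, and the second has norm at most $4t_{k_j}$. Thus
$$a_{5Lk_j}(T-d)\le5t_{k_j}.\tag{5}$$

Let $k_j\le k<k_{j+1}$. If $t_k>t_{k_j}/2$, apply (5) for $j$. Otherwise $k>k_j$, and minimality forces $k\le2k_j$ and $k_{j+1}=2k_j+1\le2k$. In that case apply (5) for $j+1$. ∎

## 4. Proof of Theorem 4

If $T'$ is the real or imaginary part of $T$, then $a_{2k}([T',P_S])\le a_k([T,P_S])$. Also $\sigma_{2k}(T)\le\sigma_k(\operatorname{Re}T)+\sigma_k(\operatorname{Im}T)$. So in both parts we may assume $T=T^*$.

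Choose finite-rank projections $F_\nu\in\mathcal A'$, $\nu\geq1$, increasing to $1$, and put $T_\nu=F_\nu TF_\nu$. On $F_\nu H$ we use the finite group of restrictions of the unitaries $g_S=2P_S-1$. Its commutant is $F_\nu\mathcal A'F_\nu$, and a random $S$ gives a uniformly distributed element. Moreover,
$$a_k([T_\nu,g_S])=2a_k([T_\nu,P_S])\le2a_k([T,P_S]).$$

**Part 1.** Apply Lemma 6(a), for each $k$, with $t=2\sigma_k(T_\nu)+2^{-k}/\nu$. These numbers are positive and decrease to $0$. Lemma 7 then gives $d_\nu\in F_\nu\mathcal A'F_\nu$ with
$$a_{2400k}(T_\nu-d_\nu)\le400\,\sigma_k(T)+200/\nu\qquad(k\ge0).$$
The case $k=0$ shows that $(d_\nu)$ is bounded. Let $d\in\mathcal A'$ be a weak operator cluster point. Lower semicontinuity gives $a_{2400k}(T-d)\le400\,\sigma_k(T)$ for all $k$.

**Part 2.** Let $r$ bound the ranks of the $P_n$. Suppose that $k\ge1$, $t>0$, and
$$\Pr\big(a_k([T,P_S])\le t\big)>80r/k.$$
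For every $\nu$, Lemma 6(b) gives $d'_\nu\in\mathcal A'$ with $a_{240k}(T_\nu-d'_\nu)\le40t$. Hence $a_{480k}([T_\nu,P_S])\le80t$ for *every* $S$. Letting $\nu\to\infty$ gives $\sigma_{480k}(T)\le80t$.

It follows that
$$\Pr\big(160\,a_k([T,P_S])<\sigma_{480k}(T)\big)\le80r/k.$$
Indeed, the event is empty if $\sigma_{480k}(T)=0$, and otherwise we use $t=\sigma_{480k}(T)/160$. By the Borel–Cantelli lemma, almost every $S$ belongs to only finitely many of these events with $k$ a power of $2$. For such $S$ and large $k$, choose $j$ with $k\le2^j<2k$. Monotonicity gives
$$\sigma_{960k}(T)\le160\,a_k([T,P_S]).$$

Finally, suppose that $T$ commutes modulo $\mathcal I$ with the projections of an atomic masa $\mathcal A$. Part 2 gives $\sigma(T)\in\mathcal I$. Part 1 then gives $T\in\mathcal A'+\mathcal I=\mathcal A+\mathcal I$. The reverse inclusion is clear. ∎

## 5. Proofs of Theorems 3 and 1

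Let $(e_i)_{i\in\mathbb N}$ be a basis defining $\mathcal D$. We first match its vectors to the atoms of $\mathcal A$.

Each $\mu_i(S)=\langle P_Se_i,e_i\rangle$ is a probability measure on $\mathbb N$. Choose a point $n(i)$ of maximal mass, and put $\beta_i=1-\mu_i(\{n(i)\})$. Let $E_S\in\mathcal D$ project onto the closed span of $\{e_i:n(i)\in S\}$. The projections $E_n=E_{\{n\}}$ are orthogonal with sum $1$. Define
$$\rho_k=\sup_Sa_k(P_S-E_S).$$

If $Q$ is a diagonal projection with entries $q_i\in\{0,1\}$, then
$$\mu_i(S)(1-\mu_i(S))\le|\mu_i(S)-q_i|,\qquad|\mu_i(S)-\langle E_Se_i,e_i\rangle|\le\beta_i.\tag{6}$$
Averaging over $S$ gives
$$\mathbb E\,\mu_i(S)(1-\mu_i(S))=\tfrac14\Big(1-\sum_n\mu_i(\{n\})^2\Big)\ge\tfrac14\beta_i.\tag{7}$$

**Lemma 8.** *For all $k$, we have $\delta_k\le\rho_k$ and $\rho_{11k}\le10\delta_k$.*

*Proof.* The first inequality is immediate. Since $\rho_0\le1$, we may assume for the second that $\delta_k<1/10$.

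Fix $\varepsilon\in(\delta_k,1/10)$. For each $S$, choose a diagonal projection $Q_S$, with entries $q_i(S)$, such that $a_k(P_S-Q_S)\le\varepsilon$. For every finite $\Lambda\subset\mathbb N$, the Ky Fan bounds give
$$\sum_{i\in\Lambda}|\mu_i(S)-q_i(S)|\le k+\varepsilon|\Lambda|.$$
By (6) and (7), $\sum_{i\in\Lambda}\beta_i\le4(k+\varepsilon|\Lambda|)$.

If $Q_S$ and $E_S$ differ at every index in $\Lambda$, then (6) gives $|\Lambda|\le5(k+\varepsilon|\Lambda|)$, so $|\Lambda|\le10k$. Thus $\operatorname{rank}(Q_S-E_S)\le10k$, and $a_{11k}(P_S-E_S)\le\varepsilon$. Let $\varepsilon$ decrease to $\delta_k$. ∎

On $H\oplus H$, consider the atomic abelian algebra generated by the projections $E_n\oplus P_n$, and the operator
$$T=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\text{for which}\qquad[T,E_S\oplus P_S]=\begin{pmatrix}0&P_S-E_S\\0&0\end{pmatrix}.\tag{8}$$
Thus $\sigma(T)=\rho$.

### Proof of Theorem 3(1)

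If $U\mathcal AU^*\subseteq\mathcal D$, the identity
$$P_S-UP_SU^*=[P_S-\tfrac12,\,U-1]\,U^*$$
gives $\delta_{2k}\le a_k(U-1)$. We now construct $U$.

*An intertwiner.* Apply Theorem 4(1) to (8), and let $X$ be the upper right corner of $d$. Then
$$XP_n=E_nX\quad\text{for all }n,\qquad a(X-1)\lesssim\rho\lesssim\delta.$$
The case $k=0$ bounds $\|X\|$ by an absolute constant.

*A partial isometry.* Let $X=Y|X|$ be the polar decomposition. Since $|X|$ commutes with every $P_n$, we have $YP_n=E_nY$. Moreover,
$$Y-1=Y(1-|X|)+(X-1),\qquad\big|1-|X|\big|\le|1-X^*X|,$$
and $1-X^*X=X^*(1-X)+(1-X)^*$. Therefore $y_k=a_k(Y-1)$ satisfies $y\lesssim\delta$.

*A unitary.* It suffices to find a unitary $U$ with $U\mathcal AU^*\subseteq\mathcal D$ and $a_{4k}(U-1)\le2y_k$ for all $k$. If $y_k\ge1$ for all $k$, any unitary diagonalizing $\mathcal A$ will do.

Otherwise let $l$ be least with $y_l<1$. Then $Y$ is the sum of an invertible operator and an operator of rank at most $l$. So the projections $p=1-Y^*Y$ and $q=1-YY^*$ have equal rank, at most $l$. The projection $p$ commutes with every $P_n$, and $q$ commutes with every $E_n$.

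Choose a diagonal projection $q'$ with $\operatorname{rank}q'E_n=\operatorname{rank}qE_n$ for all $n$. Working in each finite-dimensional space $qE_nH+q'E_nH$, choose a unitary $W$ that commutes with all $E_n$ and satisfies $WqW^*=q'$ and $\operatorname{rank}(W-1)\le2l$. Then $WY$ is a partial isometry from $(1-p)H$ onto $(1-q')H$, and
$$(WY)P_n(WY)^*=E_n(1-q')\in\mathcal D.$$

Choose an orthonormal basis of $pH$ in which each vector lies in some $P_nH$. Let $Y'$ map this basis bijectively onto the vectors $e_i$ spanning $q'H$, and vanish on $(1-p)H$. Then $U=WY+Y'$ is unitary, and
$$UP_nU^*=E_n(1-q')+Y'P_nY'^*\in\mathcal D.$$
Also $\operatorname{rank}(U-Y)\le3l$. For $k\ge l$ this gives $a_{4k}(U-1)\le y_k$. For $k<l$ we have $a_{4k}(U-1)\le2\le2y_k$. ∎

### Proof of Theorem 3(2)

First, a projection $P\in\mathcal D+\mathcal I$ equals a diagonal projection modulo $\mathcal I$. To see this, choose $D=D^*\in\mathcal D$ with $P-D\in\mathcal I$. Then $D^2-D\in\mathcal I$. The projection $Q=1_{[1/2,\infty)}(D)$ satisfies $|D-Q|\le2|D^2-D|$, so $P-Q\in\mathcal I$.

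Consider the Borel set
$$\Omega=\{S:\ \mu_i(S)(1-\mu_i(S))\to0\text{ as }i\to\infty\}.$$
Diagonal entries of compact operators tend to $0$. So by (6), $P_S\in\mathcal D+\mathcal I$ for some proper $\mathcal I$ implies $S\in\Omega$.

Each $P_n$ has finite rank, so $\Omega$ is invariant under finite changes of $S$. By the zero–one law, it has probability $0$ or $1$. In the first case the assertion holds vacuously for all $S\notin\Omega$.

In the second case, (7) and dominated convergence give $\beta_i\to0$. Only finitely many $i$ have $\beta_i>1/2$. For each $n$, at most $2\operatorname{tr}P_n$ indices satisfy both $n(i)=n$ and $\beta_i\le1/2$. Hence the ranks of $E_n\oplus P_n$ are bounded. Theorem 4(2), applied to (8), shows that almost every $S$ satisfies
$$\rho_{Ck}\le Ca_k(P_S-E_S)\quad\text{for all large }k.\tag{9}$$

Fix such an $S$, and let $\mathcal I$ be any proper ideal with $P_S\in\mathcal D+\mathcal I$. Choose a diagonal projection $Q$ with $P_S-Q\in\mathcal I$. By (6), the diagonal entries of $Q-E_S$ tend to $0$. They are integers, so $Q-E_S$ has finite rank. Thus $P_S-E_S\in\mathcal I$. By (9), $\rho\in\mathcal I$, and hence $\delta\in\mathcal I$. ∎

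### Proof of Theorem 1

If $\mathcal A$ is a masa, then $U\mathcal AU^*\subseteq\mathcal D$ forces equality. So part 1 is Theorem 3(1), and it gives (c)⇒(a). The implication (a)⇒(b) holds because $UXU^*-X\in\mathcal I$ for $U\in U_{\mathcal I}$ and $X\in B(H)$. The implication (b)⇒(d) is immediate, and (d)⇒(c) is Theorem 3(2). ∎

## 6. Proof of Theorem 2

We use block rotations, as in [BPW], together with the two obstructions used in [S].

- **Kechris–Louveau [KL].** Eventual equality on $\mathbb R^{\mathbb N}$ is not Borel reducible to the orbit equivalence relation of a Polish group action. In particular, it is not classifiable by countable structures.
- **Hjorth [Hj, Chapter 3].** The translation action of $c_0$ on $\mathbb R^{\mathbb N}$ is turbulent. Consequently, if a Borel assignment of countable structures is constant up to isomorphism on each $c_0$-orbit, then it is constant up to isomorphism on a comeagre set.

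For a real sequence $\varphi$, let $R_\varphi$ rotate the span of $e_{2n},e_{2n+1}$ through the angle $\varphi_n$, for each $n$.

**Lemma 9.** *Suppose that $|\varphi_n|<\pi/4$ for all $n$, and let $\mathcal I$ be proper. Then $R_\varphi\mathcal DR_\varphi^*$ and $\mathcal D$ are $U_{\mathcal I}$-conjugate if and only if $\varphi\in\mathcal I$.*

*Proof.* On the $n$th block, $|R_\varphi-1|$ is the scalar $2|\sin(\varphi_n/2)|$. So $\varphi\in\mathcal I$ implies $R_\varphi\in U_{\mathcal I}$.

Conversely, let $P_n$ project onto $\mathbb CR_\varphi e_n$. The matching of Section 5 is $n(i)=i$, because $\cos^2\varphi_n>1/2$. Conjugacy implies $\rho\in\mathcal I$, by Theorem 1 and Lemma 8. If $S$ is the set of even integers, then $|P_S-E_S|$ is the scalar $|\sin\varphi_n|$ on the $n$th block. Hence $\varphi\in\mathcal I$. ∎

Since $\mathcal F\subseteq\mathcal I\subsetneq\mathcal J$, there is a sequence $\theta\in\mathcal J\setminus\mathcal I$ with $0<\theta_n\le1/4$. Put
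$$W_x=R_{(\theta_n\arctan x_n)_n}\in U_{\mathcal J}.$$
The map $x\mapsto W_x$ is strongly continuous. Write $x\sim y$ if the corresponding Cartan subalgebras are $U_{\mathcal I}$-conjugate. Since $U_{\mathcal I}$ is normal in $U(H)$, Lemma 9 gives
$$x\sim y\iff\big(\theta_n(\arctan x_n-\arctan y_n)\big)_n\in\mathcal I.\tag{10}$$
Constant sequences $x$ already give a continuum of classes, as in [BPW].

If $\mathcal I=\mathcal F$, then $\sim$ is eventual equality, and the Kechris–Louveau theorem applies.

Otherwise $\mathcal I$ contains a strictly positive sequence $\varepsilon$. By (10), $x\sim x+(\varepsilon_nz_n)_n$ for every $z\in c_0$. Suppose that $\sim$ is classifiable by countable structures. After rescaling the coordinates by $\varepsilon$, Hjorth's theorem gives a comeagre $\sim$-class $\Gamma$.

The map $h(x)=(-1/x_n)_n$ is a homeomorphism of the dense $G_\delta$ set $(\mathbb R\setminus\{0\})^{\mathbb N}$. So there is $x$ with both $x\in\Gamma$ and $h(x)\in\Gamma$. But $|\arctan x_n-\arctan(-1/x_n)|=\pi/2$ for all $n$. Then (10) gives $\theta\in\mathcal I$, a contradiction. ∎

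## 7. Bounded multiplicity cannot be omitted

**Proposition 10.** *There are a proper ideal $\mathcal I$, an atomic masa $\mathcal D$, and an atomic abelian algebra $\mathcal A$ with finite-rank atoms, such that $\mathcal A\subseteq\mathcal D+\mathcal I$ but no element of $U_{\mathcal I}$ conjugates $\mathcal A$ into $\mathcal D$.*

*Proof.* Partition $\mathbb N$ into sets of sizes $2,3,4,\dots$. List as $(u_j,v_j)_{j\ge1}$ all pairs $u<v$ lying in the same set. Put
$$m_j=2^{j^2},\qquad\theta_j=1/m_j,\qquad H=\bigoplus_j\mathbb C^{m_j}\otimes\mathbb C^2,$$
and let $\mathcal D$ be the standard diagonal masa. For $x\in\ell^\infty$, let $\pi(x)$ act on the $j$th summand as $1\otimes\operatorname{diag}(x_{u_j},x_{v_j})$. Let $W$ rotate the factor $\mathbb C^2$ of that summand through $\theta_j$.

Put $\mathcal A=W\pi(\ell^\infty)W^*$ and $K(x)=W\pi(x)W^*-\pi(x)$. On the $j$th summand, $|K(x)|$ is the scalar $|x_{u_j}-x_{v_j}|\sin\theta_j$. The operators $K(x)$ are therefore compact and generate a proper ideal $\mathcal I$. Clearly $\mathcal A\subseteq\mathcal D+\mathcal I$.

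Every $X\in\mathcal I$ has the form $\sum_{s=1}^qA_sK(x^s)B_s$ with $A_s,B_s$ contractions. Given $\varepsilon>0$, the pigeonhole principle gives infinitely many $j$ such that $|x^s_{u_j}-x^s_{v_j}|<\varepsilon$ for all $s$. We have $\sum_{l<j}m_l=o(m_j)$ and $\theta_{j+1}=o(\theta_j)$. So $a_{m_j}(X)\le q\varepsilon\theta_j$ for all large such $j$. Hence
$$\liminf_j\,a_{m_j}(X)/\theta_j=0\qquad(X\in\mathcal I).$$

The matching of Section 5 is $E_S=\pi(1_S)$. Taking $S=\{u_j\}$ gives $\rho_{m_j}\ge\sin\theta_j$, so $\rho\notin\mathcal I$. By Lemma 8, $\delta\notin\mathcal I$. Theorem 3(1) finishes the proof. ∎

In this example $W$ commutes with $\pi(\ell^\infty)$ modulo $\mathcal I$. However, $\sigma(W)=\rho\notin\mathcal I$, so $W\notin\pi(\ell^\infty)'+\mathcal I$. Thus the Johnson–Parrott theorem for arbitrary ideals also fails without the multiplicity bound.
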